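\documentclass[10pt,draftclsnofoot,onecolumn]{IEEEtran}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bfA}{\mathbf{A}}
\newcommand{\bfC}{\mathbf{C}}
\newcommand{\bfH}{\mathbf{H}}
\newcommand{\bfI}{\mathbf{I}}
\newcommand{\bfL}{\mathbf{L}}
\newcommand{\bfS}{\mathbf{S}}
\newcommand{\bfu}{\mathbf{u}}
\newcommand{\bfv}{\mathbf{v}}
\newcommand{\bfw}{\mathbf{w}}
\newcommand{\bfx}{\mathbf{x}}
\newcommand{\bfy}{\mathbf{y}}
\newcommand{\bfz}{\mathbf{z}}
\newcommand{\hS}{\widehat{\mathbf{S}}}
\newcommand{\hu}{\widehat{\mathbf{u}}}
\newcommand{\hx}{\widehat{\mathbf{x}}}
\newcommand{\clN}{\mathcal{N}}
\newcommand{\clR}{\mathcal{R}}
\newcommand{\clS}{\mathcal{S}}
\newcommand{\transp}{\mathsf{T}}
\DeclareMathOperator{\rank}{rank}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

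\title{A Short Proof of the Unlabeled Sensing Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the recovery of a vector $\bfx\in\bR^K$ from $N$ entries of $\bfA\bfx$, when it is not known which entries were kept or how they were ordered. Unnikrishnan, Haghighatshoar and Vetterli showed that if $\bfA$ has i.i.d.\ entries from a continuous distribution and $N\geq 2K$, then with probability $1$ such observations determine every $\bfx$. The existing proofs of this statement rest on a combinatorial case analysis or on algebraic geometry. We prove it in full in about a page, using elementary linear algebra and the fact that a nonzero polynomial almost surely does not vanish. A small perturbation of $\bfA$ shows that two signals with the same observations agree up to sign. A count of the nonzero entries of one matrix then fixes the sign.
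\end{abstract}

\section{Introduction}\label{sec:intro}

A signal $\bfx\in\bR^K$ is determined by $K$ independent linear measurements, provided that we know which value belongs to which measurement. This information is missing when, for example, a moving sensor cannot tell where it took its samples. The observations then have the form
\begin{equation}\label{eq:model}
\bfy=\bfS\bfA\bfx ,
\end{equation}
where $\bfA$ is a known $M\times K$ matrix and $\bfS$ is an unknown $N\times M$ \emph{selection matrix}, that is, a list of $N$ distinct rows of the identity matrix in some order. Unnikrishnan, Haghighatshoar and Vetterli \cite{UHV} named this problem \emph{unlabeled sensing}. Their main theorem says that for a random $\bfA$, any $2K$ unlabeled observations suffice to recover any signal.

To prove the theorem one has to compare two explanations $\bfS\bfA\bfx=\hS\bfA\hx$ of the same data. This amounts to studying the null space of the $N\times 2K$ matrix
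\[
\bfC(\bfA)=[\bfS\bfA,\ \hS\bfA].
\]
There is nothing to do when this matrix has rank $2K$, but for many pairs $\bfS,\hS$ it never does. As an illustration, take $K=2$, $M=N=4$ and $\bfS=\bfI_4$, and let $\hS$ exchange two rows. Then $\hS-\bfS$ has rank $1$, so $\bfC(\bfA)$ has rank at most $3$ for every $\bfA$. The task is to show that null vectors of this kind are harmless.

Several proofs are known. The one in \cite{UHV} decomposes the pair $\bfS,\hS$ into complete and incomplete cycles. When there are fewer than $K$ complete cycles, it constructs a matrix $\bfA$ with $\rank\bfC(\bfA)=2K$ through two inductions and several sub-cases. Han, Lv and Sun \cite{HLS} obtained the theorem independently by another combinatorial argument. For the special case $M=N$, shorter proofs were found by Dokmani\'c \cite{Dok} and by Tsakiris and Peng \cite{TP}. Both diagonalize the permutation $\bfS^{-1}\hS$ and distinguish cases according to the dimensions of its eigenspaces. This reduction is not available when $M>N$, a case for which \cite{Dok} offers only an intuitive outline. Tsakiris \cite{Tsa} proved the general case with Jordan forms, determinantal schemes and flag varieties, as an instance of a theorem on arbitrary linear maps. Peng and Tsakiris \cite{PT} sharpened that theorem by means of filtrations, retaining a dimension bound from \cite{Tsa} for the application to selection matrices. Finally, the transversality theorem of Bendory, Dym, Edidin and Suresh \cite{BDES} for semi-algebraic sets gives uniqueness up to sign under groups of orthogonal matrices. In the present setting it applies when $M=N>2K$.

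Our proof never determines the rank of $\bfC(\bfA)$. It uses only that this rank is almost surely as large as it can be, so that perturbing $\bfA$ cannot increase it. The tool that exploits this is a classical lemma on spaces of matrices of bounded rank, which goes back to Flanders \cite{Fla}; see \cite[Lemma 6.2]{dSP} for the form used here. To our knowledge it has not been applied to unlabeled sensing before. The matrix $\bfC(\bfA)$ and the use of nonvanishing polynomials are taken from \cite{UHV}. Our last step is the counterpart, for the single eigenvalue $-1$, of the eigenspace bounds in \cite{Dok,TP}.

\medskip
\noindent\textit{Contributions}:
\begin{itemize}
\item We give a short proof of the main theorem of \cite{UHV} for all $M\geq N\geq 2K$ and all signals. Every auxiliary statement is proved here, including the lemma of Flanders.
\item The proof treats all pairs of selection matrices alike. It needs no cycle decomposition, no eigendecomposition and no dimension theory of algebraic sets.
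\end{itemize}

\noindent\textit{Paper organization}:
Section~\ref{sec:problem} states the theorem, Section~\ref{sec:alg} relates it to recovery by exhaustive search, and Section~\ref{sec:proof} proves it. Section~\ref{sec:conc} contains closing remarks.

\medskip
\noindent\textit{Notations and terminology}:
All matrices and vectors are real, and vectors are columns. We write $[\,\cdot\,,\,\cdot\,]$ for horizontal concatenation and $[\,\cdot\,;\,\cdot\,]$ for vertical concatenation. The range and null space of a matrix are $\clR(\cdot)$ and $\clN(\cdot)$. The set of all $N\times M$ selection matrices is $\clS$. Each $\bfS\in\clS$ has orthonormal rows, so $\bfS\bfS^\transp=\bfI_N$. We shorten ``with probability'' to ``w.p.''

\section{Problem Statement and Main Result}\label{sec:problem}

Throughout, the entries of the $M\times K$ matrix $\bfA$ are independent real random variables without atoms. This includes the model of \cite{UHV}, in which they are i.i.d.\ with a density. We are given $\bfA$ and the vector $\bfy$ of \eqref{eq:model}, and we wish to find $\bfx$.

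\begin{theorem}[Main Result of \cite{UHV}]\label{thm:main}
Let $M\geq N\geq 2K$. Then, w.p.\ $1$, the implication
\begin{equation}\label{eq:unique}
\bfS\bfA\bfx=\hS\bfA\hx\quad\Longrightarrow\quad \bfx=\hx
\end{equation}
holds for all $\bfS,\hS\in\clS$ and all $\bfx,\hx\in\bR^K$. Thus every $\bfx$ can be recovered from $\bfy=\bfS\bfA\bfx$ without knowing $\bfS$.
\end{theorem}

The guarantee is universal: one event of probability $1$ serves all signals and all selections, including those chosen after $\bfA$ has been drawn.

\section{The Recovery Algorithm}\label{sec:alg}

Recovery is by the exhaustive search of \cite{UHV}. Run through the matrices $\hS\in\clS$, stop as soon as the linear system $\hS\bfA\hx=\bfy$ is solvable, and return a solution $\hx$. The search stops because the true $\bfS$ is one of the candidates. By \eqref{eq:unique} its output is $\bfx$, even if it stops at some $\hS\neq\bfS$. It therefore remains to prove \eqref{eq:unique}.

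\section{Proof of the Main Result}\label{sec:proof}

Randomness enters only through the following standard fact, which is proved in Appendix~\ref{app:poly}.

\begin{lemma}\label{lem:poly}
A nonzero polynomial, evaluated at independent real random variables without atoms, is nonzero w.p.\ $1$.
\end{lemma}

Part (b) of the next lemma is the observation of Flanders.

\begin{lemma}\label{lem:rank}
Let $\bfL(\bfH)$ be a matrix that depends linearly on $\bfH\in\bR^{M\times K}$, and let $r=\max_{\bfH}\rank\bfL(\bfH)$. Then, w.p.\ $1$,
\begin{enumerate}
\item[(a)] $\rank\bfL(\bfA)=r$, and
\item[(b)] $\bfL(\bfH)\bfz\in\clR(\bfL(\bfA))$ for all $\bfz\in\clN(\bfL(\bfA))$ and all $\bfH\in\bR^{M\times K}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume $r\geq1$. Some $r\times r$ minor of $\bfL(\bfH)$ is a nonzero polynomial in the entries of $\bfH$, so Lemma~\ref{lem:poly} gives (a).

We show that (b) holds whenever (a) does. Choose $\bfv^1,\dots,\bfv^r$ so that the vectors $\bfL(\bfA)\bfv^i$ form a basis of $\clR(\bfL(\bfA))$. For $t\neq0$ we have $\bfL(\bfH)\bfz=t^{-1}\bfL(\bfA+t\bfH)\bfz$. Hence the $r+1$ vectors
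\[
\bfL(\bfA+t\bfH)\bfv^1,\ \dots,\ \bfL(\bfA+t\bfH)\bfv^r,\ \bfL(\bfH)\bfz
\]
lie in the range of a matrix of rank at most $r$, and are linearly dependent. By continuity of their Gram determinant, they are also dependent at $t=0$. There the first $r$ of them are independent, so the last one lies in their span, which is $\clR(\bfL(\bfA))$.
\end{proof}

Since $\clS$ is finite, it is enough to prove that \eqref{eq:unique} holds w.p.\ $1$ for one fixed pair $\bfS,\hS\in\clS$. We first prove it up to sign, and then settle the sign.

\subsection{The signal is determined up to sign}

\begin{proposition}\label{prop:pm}
W.p.\ $1$, all $\bfx,\hx\in\bR^K$ with $\bfS\bfA\bfx=\hS\bfA\hx$ satisfy $\hx=\pm\bfx$.
\end{proposition}

\begin{proof}
Let $\bfA$ satisfy the conclusions of Lemma~\ref{lem:rank} for the linear map $\bfC(\bfH)=[\bfS\bfH,\hS\bfH]$. The vector $\bfz=[\bfx;-\hx]$ lies in $\clN(\bfC(\bfA))$, and we may assume that it is nonzero. Then $\rank\bfC(\bfA)<2K\leq N$, so some unit vector $\bfw\in\bR^N$ is orthogonal to $\clR(\bfC(\bfA))$. By Lemma~\ref{lem:rank}(b), $\bfw^\transp\bfC(\bfH)\bfz=0$ for every $\bfH$. In terms of the unit vectors $\bfu=\bfS^\transp\bfw$ and $\hu=\hS^\transp\bfw$, this reads
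\[
\bfu^\transp\bfH\bfx=\hu^\transp\bfH\hx\qquad\text{for all }\bfH\in\bR^{M\times K}.
\]
Comparing the coefficients of the entries of $\bfH$ gives $\bfu\bfx^\transp=\hu\hx^\transp$. Multiplying each side on the left by its own transpose gives $\bfx\bfx^\transp=\hx\hx^\transp$, that is, $\hx=\pm\bfx$.
\end{proof}

\subsection{The sign is determined}

\begin{proposition}\label{prop:sign}
W.p.\ $1$, the matrix $(\bfS+\hS)\bfA$ has rank $K$.
\end{proposition}

\begin{proof}
The matrix $\bfS+\hS$ has no zero row, and each of its columns has at most two nonzero entries. Choose a basis of its range from among its columns. These columns cannot all vanish in the same row, since that whole row would then be zero. So there are at least $N/2\geq K$ of them. If $\bfH$ consists of the columns of $\bfI_M$ that pick out $K$ of these, then $(\bfS+\hS)\bfH$ has rank $K$. Now apply Lemma~\ref{lem:rank}(a) to $\bfL(\bfH)=(\bfS+\hS)\bfH$.
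\end{proof}

To combine the two propositions, let $\bfA$ satisfy both conclusions and suppose that $\bfS\bfA\bfx=\hS\bfA\hx$. By Proposition~\ref{prop:pm}, $\hx=\pm\bfx$. If $\hx=-\bfx$, then $(\bfS+\hS)\bfA\bfx=0$, and Proposition~\ref{prop:sign} gives $\bfx=0=\hx$. In either case $\hx=\bfx$, and Theorem~\ref{thm:main} is proved. \qed

\section{Conclusions}\label{sec:conc}

We derived the unlabeled sensing theorem from two rank conditions on each pair of selections: the rank of $[\bfS\bfA,\hS\bfA]$ is the largest possible, and the rank of $(\bfS+\hS)\bfA$ is $K$. The first gives uniqueness up to sign and the second removes the sign. The proof of Proposition~\ref{prop:pm} uses only that $\bfS$ and $\hS$ have orthonormal rows. It therefore also applies when the observations undergo unknown sign changes, and it recovers the result of Lv and Sun \cite{LS} that $2K$ unlabeled magnitudes determine every signal up to sign. Because it relies on the real inner product, our argument does not replace the results of \cite{Tsa,PT} on other fields and general linear maps. For the converse theorem and for stability under noise, which we have not revisited, see \cite{UHV}.

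\appendices
\section{Proof of Lemma \ref{lem:poly}}\label{app:poly}

We use induction on the number $n$ of variables, the case $n=0$ being trivial. Regard the polynomial $p$ as a polynomial in its last variable. One of its coefficients is a nonzero polynomial in the other variables, and by induction it is nonzero at $(X_1,\dots,X_{n-1})$ w.p.\ $1$. For any such values, $p(X_1,\dots,X_{n-1},\cdot\,)$ has finitely many roots. Since $X_n$ is independent of the other variables and has no atoms, Fubini's theorem shows that it avoids these roots w.p.\ $1$. \qed

\end{document}
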